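\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gersho's Conjecture for Large Powers]{Gersho's Conjecture in Every Dimension\\ for the $p$-th Power Distortion\\ with Large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector quantization, optimal empirical quantization, Gersho's Conjecture, crystallization, Zador's Theorem}

\begin{abstract}
We study optimal quantization in $\R^d$ under the $p$-th power distortion $\sum_i|x_i-y_i|^p$. In \emph{every} dimension $d\ge2$, and for all sufficiently large finite $p$, we prove Gersho's Conjecture: the constant in Zador's Theorem is attained by a lattice, and all but $o(n)$ cells of an optimal $n$-point quantizer of a uniform measure are asymptotically congruent.

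The optimal lattice is unique up to dilations and coordinate reflections. It is the cubic lattice compressed along its main diagonal, by an amount that we determine asymptotically.

As a consequence, the coefficients of classical and empirical (equal-weight) quantization coincide for these distortions. The Euclidean versions of these statements remain open for $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quantizer} replaces a probability measure $\mu$ on $\R^d$ by a measure with $n$ atoms. In this work, moving a unit of mass from $x$ to $y$ costs $c(x-y)$, where
\[
 c(y):=\|y\|_p^p=\sum_{i=1}^d|y_i|^p
\]
is the \emph{$p$-th power distortion} of source coding. Accordingly, $W_p$ denotes the Wasserstein distance of order $p$ built on the $\ell_p$ norm. The \emph{classical} and \emph{empirical} quantization errors are
\[
 e_{p,n}(\mu):=\inf_{\#\operatorname{supp}\mu_n\le n}W_p(\mu,\mu_n),\qquad
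 \tilde e_{p,n}(\mu):=\inf_{x_1,\dots,x_n}W_p\Big(\mu,\frac1n\sum_{i=1}^n\delta_{x_i}\Big).
\]
If $U_d$ is the uniform measure on $[0,1]^d$, the corresponding \emph{coefficients} are
\[
 q_{p,d}:=\inf_n n^{1/d}e_{p,n}(U_d),\qquad \tilde q_{p,d}:=\inf_n n^{1/d}\tilde e_{p,n}(U_d).
\]

Zador's Theorem reduces the asymptotics of $e_{p,n}(\mu)$ to the number $q_{p,d}$, but identifies neither this number nor the arrangements that achieve it. A.~Gersho \cite{Gersho} conjectured in 1979, for the Euclidean norm, that most cells of an optimal quantizer of a uniform measure are asymptotically congruent to a single tile. F.~Quattrocchi \cite{Quattrocchi} conjectured, again for the Euclidean norm, the closely related identity $q_{p,d}=\tilde q_{p,d}$, and proved it for $d\le2$.

Both questions make sense for any norm. They are trivial when the unit ball tiles space, as for $\ell_\infty$. To our knowledge, no affirmative answer was known for a strictly convex norm in any dimension $d\ge3$. We give one for the $p$-th power distortion, in all dimensions, when $p$ is large.

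\subsection{Main theorem}

A \emph{configuration} is a nonempty locally finite multiset $X\subseteq\R^d$, whose elements we call \emph{sites}. If $X$ is periodic, with $n$ sites in a fundamental domain $T$, its normalized error is
\[
 Q(X):=\frac{n^{p/d}}{|T|^{1+p/d}}\int_T\min_{x\in X}c(y-x)\dd y .
\]
Let $L_\beta$ be the lattice generated by the vectors $e_j-\beta\sum_{i\ne j}e_i$, $j=1,\dots,d$. By a \emph{reflection} we mean a change of sign of some of the coordinates. Set $\varrho(a):=\sqrt{2-e^{-2a}}$, let $a_*=0.84172\ldots$ be the unique positive solution of
\begin{equation}\label{eq:astar}
 a=2\varrho(a)-1-\frac2{1+\varrho(a)},
\end{equation}
and, with $\varrho_*:=\varrho(a_*)$, let
\[
 \gamma:=a_*-\frac{a_*^2}2-2\Big(\varrho_*-1-\log\frac{1+\varrho_*}2\Big)=0.1135\ldots
\]

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $p_0(d)<\infty$ with the following property. For every $p\ge p_0(d)$ there is $\beta=\beta_{p,d}>0$ such that
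\[
 q_{p,d}^p=Q(L_\beta)\le Q(X)
\]
for all periodic configurations $X$. Equality holds if and only if $X$ is obtained from $L_\beta$ by a dilation, a translation, and a reflection. As $p\to\infty$,
\begin{equation}\label{eq:asymptotics}
 p\,\beta_{p,d}\to a_*,\qquad
 q_{p,d}^p=\frac{d}{2^p(p+1)}\Big(1-\frac{\gamma(d-1)+o(1)}p\Big).
\end{equation}
\end{theorem}

The factor $d/(2^p(p+1))$ is the error $Q(\Z^d)$ of the cubic lattice.

\subsection{Congruence of the cells}

Let $\Pi$ be the $\ell_p$ Voronoi cell of $L_\beta$ at the origin, dilated to have unit volume.

\begin{theorem}\label{thm:cells}
Let $p\ge p_0(d)$, and let $\Omega\subseteq\R^d$ be open, bounded, and nonempty, with $|\partial\Omega|=0$. Let $X_n$ be sets of $n$ points such that
\begin{equation}\label{eq:asyopt}
 \limsup_{n\to\infty}n^{p/d}\int_\Omega\min_{x\in X_n}c(y-x)\dd y\le q_{p,d}^p\,|\Omega|^{1+p/d}.
\end{equation}
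Then, for every $\eps>0$, all but $o(n)$ Voronoi cells of $(n/|\Omega|)^{1/d}X_n$ are within Hausdorff distance $\eps$ of a translate of a reflection of $\Pi$.
\end{theorem}

Optimal quantizers satisfy \eqref{eq:asyopt}, so this is Gersho's Conjecture for our distortion.

\subsection{Empirical quantization}

\begin{corollary}\label{cor:empirical}
If $p\ge p_0(d)$, then $q_{p,d}=\tilde q_{p,d}$. More precisely,
\[
 q_{p,d}\le n^{1/d}e_{p,n}(U_d)\le n^{1/d}\tilde e_{p,n}(U_d)\le q_{p,d}+C_{p,d}\,n^{-1/d}.
\]
\end{corollary}

\begin{remark}
Our results do not settle the conjectures of \cite{Gersho,Quattrocchi} for the Euclidean norm. The threshold $p_0(d)$ comes from a compactness argument and is not explicit.
\end{remark}

\subsection{Related literature}

Quantization under general norms and distortions is treated in \cite{YTG,GrayNeuhoff,GrafLuschgy}. The family $L_\beta$ is, up to scale, the one used by H.~Edelsbrunner and M.~Kerber \cite{EK} for packing and covering with balls. It contains the hexagonal and body-centered cubic lattices. The fact that a product lattice can be improved by a shear was proven for the quadratic distortion by E.~Agrell and B.~Allen \cite{AgrellAllen}.

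Our proof has the outline of F.~Theil's planar crystallization theorem \cite{Theil}: each defect costs a definite amount of energy, and the energy is convex away from defects. See \cite{BPT} for planar crystallization with a transport energy. What is specific to our setting is the mechanism that excludes defects in arbitrary dimension.

\subsection{Open questions}
\begin{enumerate}
\item For $d=3$, does a lattice $L_\beta$ remain optimal down to $p=2$?
\item How does the best threshold $p_0(d)$ depend on $d$?
\end{enumerate}

\subsection{Plan of the work}

Sections \ref{sec:heur}--\ref{sec:previous} are preparatory. In Section \ref{sec:junction} we solve a planar variational problem. In Sections \ref{sec:compact} and \ref{sec:convex} we use it to study a local energy, first far from and then close to finitely many candidate lattices. In Section \ref{sec:signs} we select the best candidate. Sections \ref{sec:main} and \ref{sec:cells} complete the proofs.

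\section{Heuristics}\label{sec:heur}

For large $p$, the unit ball of $\ell_p$ is almost a cube, so a good quantizer must resemble a cube tiling. This says little, since cube tilings are flexible and can be very irregular \cite{LagariasShor}. The optimal one is selected by the rounding of the cubes, which takes place at scale $1/p$, where $|1+s/p|^p\approx e^s$.

There are three levels of energy. At order $p^{-1}$, facing facets of neighboring cubes must be in exact contact. At order $p^{-2}$, energy concentrates on the faces of codimension two, and their cross-section is a planar problem. It turns out that four cubes should meet at each such face, with shears $\pm a_*/p$. This rule leaves finitely many lattices, given by one sign for each pair of coordinates. At order $p^{-3}$, the faces of codimension three determine the signs.

An expansion alone would give only approximate optimality. We obtain \emph{exact} optimality at finite $p$ because the planar minimum is nondegenerate, which makes the energy uniformly convex near each candidate.

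\section{Preliminaries}

\subsection{Notation}

We fix $d\ge2$. Unless otherwise stated, distances are taken in the maximum norm $|\cdot|$, the positive constants $c_0,C$ depend only on $d$ and may change from line to line, and $o(1)$ refers to $p\to\infty$, uniformly in the configuration. For periodic configurations, sums and cardinalities are taken over one period.

\subsection{The misfit}

The \emph{misfit} of a family of functions $(f_i)_i$ is
\[
 \phi:=\min_if_i-1+\sum_i(1-f_i)_+\ \ge0 .
\]
We write $\phi_X$ for the misfit of $(c(\cdot-x))_{x\in X}$. For periodic $X$, let $E(X):=\frac1n\int_T\phi_X$. If $V=|T|/n$ and $B_p$ is the unit ball of $\ell_p$, then
\[
 E(X)=\frac p{p+d}|B_p|+Q(X)V^{1+p/d}-V .
\]
Since $Q$ is invariant under dilations,
\begin{equation}\label{eq:scaling}
 \min_{\lambda>0}E(\lambda X)=\frac p{p+d}\bigg(|B_p|-\Big(\frac d{(p+d)Q(X)}\Big)^{d/p}\bigg).
\end{equation}
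The right-hand side is strictly increasing in $Q(X)$. It therefore suffices to minimize $E$.

\subsection{Differentiating a minimum}

\begin{lemma}\label{lem:min}
Let $K$ be a compact box and $U$ a closed ball. Let $\psi,f_1,\dots,f_r$ be smooth on $K\times U$, with $\psi=0$ near $\partial K\times U$, and set
\[
 \Psi(u):=\int_K\psi(s,u)\min_if_i(s,u)\dd s .
\]
\begin{enumerate}
\item[(a)] Suppose that for all $i\ne j$ some partial derivative $\partial_{s_k}(f_i-f_j)$ has modulus at least $\delta>0$ on $K\times U$. Then $\|\Psi\|_{C^{1,1}}$ is bounded in terms of $\delta$, $r$, $K$, and the $C^2$ norms of the data.
\item[(b)] Suppose that, at every point, the $s$-gradients of the functions attaining the minimum are affinely independent. Then $\Psi\in C^2$, and $\Psi$ varies continuously in $C^2$ when the data vary in $C^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_i(u)$ be the set where $f_i(\cdot,u)$ is minimal. Then $D\Psi=\sum_i\int_{V_i}D_u(\psi f_i)$. In case (a), $|V_i(u)\triangle V_i(u')|=O(|u-u'|)$, which gives the bound. In case (b), by the implicit function theorem, the interfaces $V_i\cap V_j$ are manifolds with corners that vary continuously in $C^1$, and
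\[
 D^2\Psi[v,v]=\sum_i\int_{V_i}D_u^2(\psi f_i)[v,v]-\sum_{i<j}\int_{V_i\cap V_j}\psi\,\frac{(D_u(f_i-f_j)v)^2}{\|\nabla_s(f_i-f_j)\|_2}.\qedhere
\]
\end{proof}

Since $(1-f)_+=1-\min(1,f)$, the lemma applies to each term of a misfit.

\subsection{Walls}

Let $h_p(s):=|1+s/p|^p$ and $h_\infty(s):=e^s$. We speak of a \emph{wall} where only two facing costs contribute to the misfit.

\begin{lemma}\label{lem:wall}
Let $p\le\infty$ be large, $|g|\le1$, and $|f|,|f'|\le\frac12$. On $[-p/2,p/2]$, the misfit of the two functions
\[
 h_p(s-g)+f,\qquad h_p(-s-g)+f'
\]
is supported in $[-2,2]$. Its integral $w_p(g,f,f')$ is smooth, with derivatives bounded uniformly in $p$. The function $w_p(g):=w_p(g,0,0)$ satisfies $w_p(0)=w_p'(0)=0$ and $c_0\le w_p''\le C$.
\end{lemma}

\begin{proof}
The misfit vanishes except between the two points where one of the functions equals $1$. These points, and the point where the two functions cross, are simple roots, so they depend smoothly on the parameters. Direct integration gives $w_p(g)=2g+\frac{2p}{p+1}\big((1-g/p)^{p+1}-1\big)$.
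\end{proof}

We call $g$ the \emph{gap} of the wall. If $g=0$, the misfit of a cross-section is $O(|f|+|f'|)$. In the exponential models below, this makes the misfit decay exponentially along the walls, together with the derivatives of its cross-sectional integrals in the parameters.

\section{Previous results}\label{sec:previous}

\begin{theorem}[{Zador's Theorem, \cite[Theorem 6.2]{GrafLuschgy}}]
If $\mu$ has a finite moment of some order larger than $p$, and $\rho$ is the density of its absolutely continuous part, then
\[
 \lim_{n\to\infty}n^{1/d}e_{p,n}(\mu)=q_{p,d}\Big(\int\rho^{\frac d{d+p}}\Big)^{\frac{d+p}{dp}}.
\]
\end{theorem}

Theorem \ref{thm:main} identifies the constant in this formula.

For the Euclidean norm and $d=2$, the constant is given by the moment theorem of L.~Fejes T\'oth \cite{FejesToth}, and the congruence of the cells by P.~M.~Gruber's stability theorem \cite{Gruber}. For $d=3$, the body-centered cubic lattice is optimal \emph{among lattices}: see E.~S.~Barnes and N.~J.~A.~Sloane \cite{BarnesSloane} for the exponent $2$, and \cite{BCR,Luo} for other exponents. For the lattice problem in dimension four, see \cite{Liu}. Beyond lattices, A.~D.~Ayd{\i}n and M.~Iacobelli \cite{AydinIacobelli} proved asymptotic \emph{local} optimality of the body-centered cubic lattice, and R.~Choksi and X.~Y.~Lu \cite{ChoksiLu} bounded the complexity of optimal cells. Our proofs do not use any of these results.

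\section{Planar junctions}\label{sec:junction}

For $a,b\in\R$, the \emph{cross} with shears $(a,b)$ is the family
\[
 c_{\epsilon\delta}(s,t):=e^{-\epsilon(s+a\delta)}+e^{-\delta(t+b\epsilon)},\qquad\epsilon,\delta\in\{\pm1\}.
\]
Let $G(a,b)$ be the integral of its misfit over $\R^2$. By Lemmas \ref{lem:min} and \ref{lem:wall}, $G$ is finite and of class $C^1$.

\begin{proposition}\label{prop:G}
The minimum of $G$ is $G_*:=8(1-\pi^2/12-\gamma)$, and it is attained only at $\pm(a_*,a_*)$. Near these points, $G$ is $C^2$ with positive definite Hessian. Moreover, $\inf_aG(a,0)>G_*$.
\end{proposition}

Off the diagonal $a=b$, the gradient of $G$ involves elliptic integrals. We avoid evaluating them by showing that $G$ decreases towards the diagonal along the level sets of $e^{-a}+e^{-b}$.

\begin{proof}
Since $G(a,b)=G(b,a)=G(-a,-b)$, by continuity it suffices to consider $a\ge b>-a$. Put $m:=\min c_{\epsilon\delta}$, $u:=e^{-a}$, and $v:=e^{-b}$.

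\emph{Step 1 (the gradient).} Let $\bar\delta(s,t)$ be the second index of the minimal function. We have $\partial_ac_{\epsilon\delta}=\delta\,\partial_sc_{\epsilon\delta}$. Hence, off the interface $\Gamma$ where $\bar\delta$ jumps, $\partial_a\phi$ is the $s$-derivative of
\[
 \bar\delta\,(m-1)+\sum_{\epsilon,\delta}\delta\,(1-c_{\epsilon\delta})_+ .
\]
This function tends to $0$ as $s\to\pm\infty$, so only its jumps contribute to the integral. We obtain
\begin{equation}\label{eq:gradient}
 \partial_aG=2\int_\Gamma(m-1)\dd t,\qquad\partial_bG=2\int_{\Gamma'}(m-1)\dd s .
\end{equation}
Here $\Gamma$ is oriented from left to right, and $\Gamma'$, the interface where the first index jumps, from bottom to top.

\emph{Step 2 (the cells).} With $\sigma:=e^{a-s}$ and $\tau:=e^{b+t}$,
\[
 c_{+-}=\sigma+\tau,\qquad c_{--}=\sigma^{-1}+v^2\tau,\qquad c_{++}=u^2\sigma+\tau^{-1}.
\]
The set $\mathcal V:=\{c_{+-}\le\min(c_{--},c_{++})\}$ is thus given by
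\[
 \sigma^2+(1-v^2)\sigma\tau\le1,\qquad\tau^2+(1-u^2)\sigma\tau\le1 .
\]
It is bounded by two arcs, which start at $(\sigma,\tau)=(1,0)$ and $(0,1)$ and meet at a single point $(\xi,\eta)$. Writing $m_0:=\xi+\eta$ and $\varpi:=\xi\eta$, we have
\begin{equation}\label{eq:vertex}
 \xi m_0=1+v^2\varpi,\qquad\eta m_0=1+u^2\varpi,\qquad\frac\xi\eta-\frac\eta\xi=v^2-u^2 .
\end{equation}
In particular $\eta\le\xi$ and $\eta<1$, and $\xi-1$ has the sign of $v-1$. Eliminating $m_0$ gives
\[
 (1-\varpi)\big(1-\varpi+(u^2+v^2)\varpi\big)=\varpi^2(1-u^2v^2)>0 .
\]
This shows that $\varpi<1$ if $v>1$; for $v\le1$ it is clear. Consequently,
\[
 w_0:=\tfrac12(\xi^{-1}-u^2\xi)=\tfrac12m_0(\varpi^{-1}-1)>0 .
\]
On $\mathcal V$ we have $\sigma\le\max(1,\xi)<1/u$, that is, $s>0$. Therefore $\mathcal V$ and $-\mathcal V$ are disjoint, and they are the cells of $c_{+-}$ and $c_{-+}$. The other two cells are separated by the arc
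\[
 u\sinh s=-v\sinh t=w,\qquad|w|\le w_0 .
\]
On this arc, $m=\alpha_u+\alpha_v$, where $\alpha_u:=\sqrt{u^2+w^2}$ and $\alpha_v:=\sqrt{v^2+w^2}$. By central symmetry and an elementary integration along $\partial\mathcal V$, \eqref{eq:gradient} becomes
\begin{equation}\label{eq:gradient2}
 \tfrac14\partial_aG=r_1-\int_0^{w_0}\frac{m-1}{\alpha_v}\dd w,\qquad
 \tfrac14\partial_bG=r_2-\int_0^{w_0}\frac{m-1}{\alpha_u}\dd w,
\end{equation}
where
\begin{align*}
 r_1&:=\int_\eta^1(\sigma+\tau-1)\frac{\dd\tau}\tau=\frac{2\xi}{1+\eta}+1-m_0+\log\eta,\\
 r_2&:=\int_\xi^1(\sigma+\tau-1)\frac{\dd\sigma}\sigma=\frac{2\eta}{1+\xi}+1-m_0+\log\xi .
\end{align*}
At the triple point, the differences of the three gradients have determinant
\[
 (1-u^2)(1-v^2)\varpi-(\xi+\xi^{-1})(\eta+\eta^{-1})<0 .
\]
So the hypothesis of Lemma \ref{lem:min}(b) holds, and $G$ is $C^2$ in this region.

\emph{Step 3 ($b\le0$).} Here $\xi\ge1$, so $r_2\le0$, and $m>v\ge1$ on the central arc. Hence $\partial_bG<0$ and $G(a,b)\ge G(a,0)$.

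\emph{Step 4 ($a\ge b\ge0$).} We claim that
\begin{equation}\label{eq:monotone}
 D:=\tfrac14(v\,\partial_aG-u\,\partial_bG)\ge c_0\,u^2(v-u).
\end{equation}
Since $v^2\alpha_u^2-u^2\alpha_v^2=(v^2-u^2)w^2$, we have $0\le v\alpha_u-u\alpha_v\le(v-u)w$. Also, $\mathrm dm/m=w\dd w/(\alpha_u\alpha_v)$. Therefore
\[
 \int_0^{w_0}(m-1)\Big(\frac v{\alpha_v}-\frac u{\alpha_u}\Big)\dd w\le(v-u)\int_1^{m_0}\frac{m-1}m\dd m .
\]
With $z:=\eta m_0-1=u^2\varpi$, this and \eqref{eq:gradient2} give
\begin{equation}\label{eq:D}
 D\ge(v-u)\Big(\log(1+z)-\frac{2z}{1+\eta}\Big)+u(r_1-r_2).
\end{equation}
Since $\eta\le\xi\le1$ and $\eta m_0>1$, we have $m_0\le1+\varpi$ and $\frac12\le\varpi\le1$. From $\log(1+z)\ge2z/(2+z)$ and the AM--GM inequality,
\[
 \frac{\log(1+z)}z-\frac2{1+\eta}\ge-\frac{2\eta(m_0-1)}{(1+\eta)(1+\eta m_0)}\ge-\frac{m_0-1}{2\sqrt{m_0}}\ge-\frac\varpi{2\sqrt{1+\varpi}} .
\]
From \eqref{eq:vertex} we get $\log(\xi/\eta)\le\frac12(v^2-u^2)$, and so
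\[
 r_1-r_2\ge(v^2-u^2)\Big(\frac{2\varpi(1+m_0)}{m_0(1+m_0+\varpi)}-\frac12\Big)\ge(v^2-u^2)\frac{\varpi^2+2\varpi-1}{2(1+\varpi)^2}.
\]
Inserting both bounds in \eqref{eq:D} and using $u+v\ge2u$, we find
\[
 D\ge(v-u)\,z\,\Big(\frac{\varpi^2+2\varpi-1}{\varpi(1+\varpi)^2}-\frac\varpi{2\sqrt{1+\varpi}}\Big).
\]
The last bracket is positive on $[\frac12,1]$, because
\[
 \varpi^2(1+\varpi)^{3/2}<6\varpi-\tfrac52\le2(\varpi^2+2\varpi-1).
\]
Indeed, the function on the left is convex, and the first inequality holds at both endpoints. This proves \eqref{eq:monotone}.

The vector field $v\partial_a-u\partial_b$ preserves $u+v$. Hence $G(a,b)\ge G(\bar a,\bar a)$, where $2e^{-\bar a}=u+v$, with equality only if $a=b$.

\emph{Step 5 (the diagonal).} If $a=b$, then $\xi=\eta=1/\varrho(a)$, and \eqref{eq:gradient2} reads
\[
 \frac{\mathrm d}{\mathrm da}G(a,a)=8\Big(a-2\varrho(a)+1+\frac2{1+\varrho(a)}\Big).
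\]
The right-hand side of \eqref{eq:astar} is bounded and strictly concave on $[0,\infty)$, and it vanishes at $0$ with slope $5/2$. Thus $a_*$ is well defined, $G(a,a)$ decreases on $[0,a_*]$ and increases afterwards, and its second derivative at $a_*$ is positive. Integrating gives $G(a_*,a_*)=G(0,0)-8\gamma$, and
\[
 G(0,0)=4\int_0^1\!\!\int_0^1(\sigma+\tau-1)_+\frac{\mathrm d\sigma\dd\tau}{\sigma\tau}=8-\frac{2\pi^2}3 .
\]
By symmetry, $(1,1)$ and $(1,-1)$ are eigenvectors of the Hessian at $(a_*,a_*)$. The second eigenvalue is positive by \eqref{eq:monotone} at $(a_*+h,a_*-h)$ as $h\downarrow0$. Finally, if $b=0$, then $\bar a\le\log2<a_*$, so $G(a,0)\ge G(\log2,\log2)>G_*$.
\end{proof}

A \emph{junction} is a finite family of functions $f(s)+f'(t)$, where each of $f,f'$ is either zero or of the form $r\mapsto e^{\pm r+\mathrm{const}}$. A member is a \emph{corner} if both summands are nonzero.

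\begin{lemma}\label{lem:junction}
If a junction has $N\ge1$ corners, the integral of its misfit is at least $NG_*/4$. Equality holds only for translates of the crosses with shears $\pm(a_*,a_*)$.
\end{lemma}

\begin{proof}
Assume that the integral is finite. Deep inside a quadrant, each member tends to $0$ or to $\infty$, and exactly one must tend to $0$. So the junction consists of four corners, or of two corners and a function of one variable. By Lemma \ref{lem:wall}, each unbounded wall has zero gap.

In the first case, the junction is a translate of a cross. In the second, up to symmetries and translations, it is $\{e^s+e^t,\ e^{-s}+e^t,\ e^{-t}\}$. As $a\to\infty$, the cross with shears $(a,0)$ splits into two such junctions. By the exponential decay along the walls, the integral equals $\frac12\lim_{a\to\infty}G(a,0)>\frac12G_*$.
\end{proof}

\section{The local energy}\label{sec:compact}

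We now distribute the energy among the sites. The \emph{cube} of a site $x$ is $x+[-1,1]^d$, and its \emph{ridges} are its faces of dimension $d-2$. Let $\mathfrak r_X$ be the sum, over all sites, of the uniform probability measures on the unions of their ridges.

Fix a smooth even function $\zeta_1\colon\R\to[0,1]$ that equals $1$ on $[-\frac54,\frac54]$ and vanishes outside $(-\frac32,\frac32)$, and put $\zeta(y):=\prod_i\zeta_1(y_i)$. For a parameter $\nu$ close to $\nu_*:=2^{d-2}\binom d2G_*$, define
\[
 \chi_x(y):=\frac{\zeta(y-x)}{\max\big(1,\sum_{x'\in X}\zeta(y-x')\big)},\qquad
 F_x:=p^2\int\chi_x\phi_X\dd y-\nu\int\chi_x\dd\mathfrak r_X .
\]
We have $\sum_x\chi_x\le1$, with equality on every cube. Hence, for periodic $X$,
\begin{equation}\label{eq:sumF}
 \sum_xF_x\le n\big(p^2E(X)-\nu\big).
\end{equation}
For large $p$, the number $F_x$ depends only on the sites within distance $\frac72$ of $x$, which form the \emph{patch} of $x$.

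A site is \emph{crowded} if another site is within distance $\frac14$ of it. A \emph{sign pattern} is a symmetric $d\times d$ matrix $S$ with zero diagonal and all other entries $\pm1$. Let $\Lambda:=\{-1,0,1\}^d$ and $u^S_k:=a_*Sk$. A site $x$ is \emph{$\eta$-good of type $S$} if its patch is
\[
 \Big\{x+2k-\frac2pu_k\ :\ k\in\Lambda\Big\},\qquad\text{with }u_0=0\text{ and }|u-u^S|\le\eta .
\]

\begin{proposition}\label{prop:compact}
Consider a sequence of configurations containing $0$, along which $p\to\infty$ and $\nu\to\nu_*$.
\begin{enumerate}
\item[(i)] If no site in $[-4,4]^d$ is crowded, then $\liminf F_0\ge0$.
\item[(ii)] Suppose that, for every $R$, eventually no site in $[-R,R]^d$ is crowded, and $\limsup\max_{|x|\le R}F_x\le0$. Then, for every $\eta>0$, the site $0$ is eventually $\eta$-good.
\end{enumerate}
\end{proposition}

The idea is to slice by planes parallel to two coordinate axes and to magnify near each ridge.

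\begin{proof}
We pass to subsequences freely. We may assume that the relevant sites converge, and that all the numbers $p(x_i-x_i'+l)$, with $x,x'$ sites and $l\in\{0,\pm2\}$, converge in $[-\infty,\infty]$. Then $\chi_0$ converges uniformly to a continuous function $\chi$.

(i) Fix $i<j$. Fix also the other $d-2$ coordinates $y'$, avoiding the limiting values $y_k=x_k\pm1$; we call such slices \emph{generic}. For each site, the part of the cost due to $y'$ tends to $0$ if its cube meets the slice, and to $\infty$ otherwise.

The cubes that meet the slice cut out squares. Group their vertices into clusters at mutual distance $O(1/p)$, and magnify by $p$ around a cluster. Each of the two remaining summands of each cost converges locally uniformly to $0$, to $\infty$, or to an exponential. The finite limits form a junction, with one corner for each vertex in the cluster, and $\phi_X$ converges to its misfit.

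Take windows of size $M/p$ around the clusters, with $y'$ ranging in a compact set of generic values. For large $p$ these windows are disjoint, also for different pairs $(i,j)$. Apply Fatou's Lemma, let $M\to\infty$, and exhaust the generic values. By Lemma \ref{lem:junction},
\[
 \liminf p^2\int\chi_0\phi_X\ge\frac{G_*}4\sum_{\text{ridges}}\int\chi\dd\mathcal H^{d-2}=\nu_*\lim\int\chi_0\dd\mathfrak r_X ,
\]
where the sum runs over the ridges of all the limiting cubes.

(ii) Now equality holds in this argument for every site. Hence the junction at every generic point of every limiting ridge is a cross with shears $\pm(a_*,a_*)$.

Let $x$ be a limiting site and $i\ne j$. A cross on a ridge of $x$ provides a site $x'$ with $x'_i=x_i\pm2$ (for either sign), $x'_j=x_j$, and $|x'_k-x_k|<2$ for the other $k$. Suppose that $x'_k\ne x_k$ for one of these $k$. Then a relatively open part of an $(i,k)$-ridge of $x'$ lies in the relative interior of a facet of $x$. There, $x$ contributes a function of one variable to the junction, which is impossible. So $x\pm2e_i$ are sites, and the limit contains $2\Z^d$. There is no other site, since two overlapping cubes would force $F_x\to\infty$.

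Write the sites as $2k-\frac2pu_k$, with $u_0=0$, and let $\partial_j$ denote the forward difference in the direction $e_j$. Since all junctions are optimal crosses, each $u_k$ converges. On the edges of every unit square of $\Z^d$ parallel to $e_i,e_j$, the limit satisfies
\[
 \partial_iu^i=\partial_ju^j=0,\qquad\partial_ju^i=\partial_iu^j=a_*S_{ij},
\]
with a sign $S_{ij}$ that may depend on the square. Squares sharing an edge show that $S_{ij}$ is constant in the directions $e_i$ and $e_j$. For $l\ne i,j$, the quantity $a_*\partial_lS_{ij}=\partial_j(\partial_lu^i)$ is then constant in the direction $e_j$. Since $\partial_lu^i$ is bounded, this constant is zero. Hence $S$ is constant, and $u_k\to a_*Sk$.
\end{proof}

\section{Convexity near the candidate lattices}\label{sec:convex}

For a good site we write $F_x=F(u)$. A \emph{bond} in the direction $j$ is a pair $b=(k,k+e_j)$ of points of $\Lambda$. We set
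\[
 \nabla_bu:=u_{k+e_j}-u_k,\quad g_b(u):=(\nabla_bu)_j,\quad N(v)^2:=\sum_b\big(\|\nabla_bv\|_2^2+p\,g_b(v)^2\big).
\]

\begin{proposition}\label{prop:convex}
There is $\eta\in(0,\frac1{10})$ such that, for large $p$, the function $F$ is $C^{1,1}$ on each set $\{|u-u^S|\le\eta\}$, and
\begin{equation}\label{eq:convex}
 c_0N(v)^2\le D^2F(u)[v,v]\le CN(v)^2\qquad\text{for almost every }u .
\end{equation}
Moreover, $F(u^S)=\nu_*-\nu+o(1)$, and there are weights $\omega_b(u)\in[c_0,C]$ such that
\begin{equation}\label{eq:DF}
 DF(u)v=p\sum_b\omega_b(u)\,w_p'(g_b(u))\,g_b(v)+O(|v|).
\end{equation}
\end{proposition}

\begin{proof}
Place the site at $0$. The functions $\chi_0$ and $\int\chi_0\dd\mathfrak r_X$ are smooth in $u/p$, so their first two $u$-derivatives are $O(p^{-1})$ and $O(p^{-2})$. Note that $\chi_0$ does not depend on $y_i$ near $y_i=\pm1$.

Fix a large $M$ and a smooth cutoff $\vartheta$ with values in $[0,1]$, equal to $1$ on $[-M,M]$ and supported in $[-M-1,M+1]$. Put $\vartheta_i(y):=\vartheta(p(|y_i|-1))$. We split $p^2\int\chi_0\phi_X$ according to
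\[
 1=\sum_{I\subseteq\{1,\dots,d\}}\ \prod_{i\in I}\vartheta_i\prod_{l\notin I}(1-\vartheta_l).
\]
The minimal cost is bounded independently of $M$. So, in the term $I$, a site $k$ matters only if $2k_l$ is the even integer nearest to $y_l$ for all $l\notin I$. This leaves $2^{|I|}$ sites at each point. The parts of their costs due to the coordinates $l\notin I$, and their first two $u$-derivatives, are bounded by
\begin{equation}\label{eq:tangential}
 C\sum_{l\notin I}\exp\big(-\tfrac p2\big||y_l|-1\big|\big).
\end{equation}

\emph{The term $I=\emptyset$} vanishes, since the misfit does.

\emph{The terms $|I|=1$} are walls, one for each bond. Integrate first in the normal direction. By Lemma \ref{lem:wall} and \eqref{eq:tangential}, their sum is
\[
 p\sum_b\omega_b(u)\,w_p(g_b(u))
\]
up to an error of $C^2$ norm at most $Ce^{-M/2}$. Here $\omega_b$ is the integral of $\chi_0\prod_{l\notin I}(1-\vartheta_l)$ over the wall of $b$. For large $p$ it lies in $[c_0,C]$, and it is a smooth function of $u/p$. The Hessian of the displayed sum is therefore comparable to $p\sum_bg_b(v)^2$, up to $o(1)|v|^2$.

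\emph{The terms $|I|\ge3$} carry a factor $p^{2-|I|}$ after magnifying the coordinates in $I$. Any two of the costs are monotone in opposite senses in one of these coordinates. By Lemma \ref{lem:min}(a), these terms have $C^{1,1}$ norm $O_M(1/p)$.

\emph{The terms $|I|=2$} correspond to the unit squares $\square$ of $\Lambda$. After magnification, the four costs converge smoothly to sums of exponentials on almost every slice. Apply Lemma \ref{lem:min}(b) on each slice, and use Lemma \ref{lem:min}(a) for domination. Near $u^S$, these terms converge in $C^{1,1}$ to a $C^2$ function
\[
 H_M(u)=\sum_\square\omega_\square\,G^M_\square(u).
\]
Here $G^M_\square$ is the integral of the limiting misfit against $\vartheta(\pm s)\vartheta(\pm t)$. The weights $\omega_\square$ are positive and independent of $M$. They sum to $2^{d-2}\binom d2$, because the translates of the limit of $\chi_0$ by $2\Z^d$ sum to one.

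On the subspace where all gaps vanish, the four limiting functions of each square form a translated cross, whose shears are components of the vectors $\nabla_bu$. On this subspace, by Lemma \ref{lem:wall}, $G^M_\square$ differs from $G$ by $O(e^{-M})$ in $C^2$. Proposition \ref{prop:G} then gives, for all $v$,
\[
 D^2H_M(u^S)[v,v]\ge c_0|v|^2-C_M\sum_bg_b(v)^2,
\]
with $c_0$ independent of $M$. Choosing first $M$ large, then $\eta$ small, and then $p$ large proves \eqref{eq:convex} and \eqref{eq:DF}. At $u=u^S$, letting $p\to\infty$ and then $M\to\infty$ gives $p^2\int\chi_0\phi_X\to\nu_*$.
\end{proof}

We fix this $\eta$. For a matrix $A$, let $L(A):=2(\mathrm{Id}-A/p)\Z^d$. Its patch is given by $u_k=Ak$, and $F(u)=p^2E(L(A))-\nu$.

Let $A^S$ minimize $E(L(A))$ among the matrices whose patch is $\eta$-good of type $S$, and let $\bar u^S$ be its patch. By \eqref{eq:convex}, $A^S$ is unique. From now on, we take
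\[
 \nu:=\min_S\nu_S,\qquad\text{where}\quad\nu_S:=p^2E(L(A^S)).
\]

\begin{lemma}\label{lem:minimizers}
As $p\to\infty$, we have $\nu_S\to\nu_*$, $A^S\to a_*S$, and $A^S_{ii}=O(1/p)$. The linear form $DF(\bar u^S)$ vanishes on linear displacements, and $|DF(\bar u^S)v|\le o(1)N(v)$ for all $v$.
\end{lemma}

\begin{proof}
Use first the parameter $\nu_*$ in place of $\nu$. Then $F\ge-o(1)$ on good patches by Proposition \ref{prop:compact}(i), and $F(u^S)=o(1)$. This gives $\nu_S\to\nu_*$ and, by uniform convexity, $A^S\to a_*S$. So the minimizer is interior, $DF(\bar u^S)$ vanishes on linear displacements, and \eqref{eq:DF} gives $A^S_{ii}=O(1/p)$.

Finally, if $N(v)=1$ and $|t|$ is small, then
\[
 -o(1)\le F(\bar u^S+tv)\le o(1)+t\,DF(\bar u^S)v+Ct^2 .
\]
Let $p\to\infty$, and then $t\to0$ with either sign.
\end{proof}

\section{Selection of the signs}\label{sec:signs}

Let $S^+$ be the sign pattern with all off-diagonal entries equal to $1$. Call $S$ \emph{coherent} if $S_{ij}S_{jk}S_{ki}=1$ for all distinct $i,j,k$. Equivalently, $S$ is conjugate to $S^+$ by a reflection.

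\begin{proposition}\label{prop:signs}
For large $p$, we have $\nu_S=\nu$ if and only if $S$ is coherent.
\end{proposition}

We reduce this to a comparison between two fixed integrals in $\R^3$. For $\theta=\pm1$, let $m_\theta$ and $\phi_\theta$ be the minimum and the misfit of the eight functions
\[
 c_\epsilon(s):=\sum_{i=1}^3\exp\Big(-\epsilon_i\Big(s_i+\theta a_*\sum_{j\ne i}\epsilon_j\Big)\Big),\qquad\epsilon\in\{\pm1\}^3,
\]
and let $K_\theta(R):=\int_{[-R,R]^3}\phi_\theta$.

\begin{lemma}\label{lem:corner}
We have $\limsup_{R\to\infty}\big(K_+(R)-K_-(R)\big)<0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
For $d=2$ all patterns are coherent, so let $d\ge3$. Put $R:=\log^2p$, and let $A$ have bounded entries and diagonal $O(1/p)$. For $I\subseteq\{1,\dots,d\}$, let $\phi_I$ be the misfit on $\R^I$ of the functions
\[
 \sum_{i\in I}h_p\Big(-\epsilon_i\Big(s_i+\sum_{j\in I}A_{ij}\epsilon_j\Big)\Big),\qquad\epsilon\in\{\pm1\}^I,
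\]
and let $J_I:=\int_{[-R,R]^I}\phi_I$. By Lemma \ref{lem:wall}, $J_I$ is $O(p^{-2})$, $O(1)$, and $O(R^3)$ for $|I|=1,2,3$, respectively. We claim that
\begin{equation}\label{eq:cluster}
 p^dE(L(A))=\sum_{1\le|I|\le3}(2p-2R)^{d-|I|}J_I+o(p^{d-3}).
\end{equation}

After magnifying by $p$, the left-hand side is the integral of the misfit over the parallelepiped $P:=(p\,\mathrm{Id}-A)[-1,1]^d$, whose vertices are sites. Partition $P$ according to the set $I=\{i:|s_i|\le R\}$ and the signs of the other coordinates. The misfit is bounded, so the pieces with $|I|\ge4$ contribute $O(R^dp^{d-4})$. On any other piece, the misfit is a bounded translate of $\phi_I$, up to an error smaller than any power of $p$.

Such a translation changes $J_I$ by $o(p^{|I|-3})$. This follows from Lemma \ref{lem:wall} if $|I|\le2$. If $|I|=3$, the slices near two opposite faces of $[-R,R]^I$ have the same integral up to $o(1)$, so their contributions cancel.

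It remains to compute volumes. The section of $P$ at a fixed $s_I\in[-R,R]^I$ is within $O(1)$ of a cube of side $2p$. Its volume is $(2p)^{d-|I|}(1+O(p^{-2}))$, and it moves by $O(R/p)$ as $s_I$ varies. Removing the slabs $|s_l|\le R$ leaves a volume $(2p-2R)^{d-|I|}(1+O(R/p^2))$. The part in each orthant is independent of $s_I$ to the same precision. This proves \eqref{eq:cluster}.

Since $J_{\{i,j\}}=G(A_{ij},A_{ji})+O(R^2/p)$, formula \eqref{eq:cluster} gives
\[
 p^2E(L(A))=2^{d-2}\sum_{i<j}G(A_{ij},A_{ji})+O(R^3/p).
\]
Comparing $A^S$ with $a_*S$ and using Proposition \ref{prop:G}, we find $|A^S-a_*S|^2=O(R^3/p)$. Thus, for $A=A^S$, after a reflection,
\[
 J_{\{i,j,k\}}=K_\theta(R)+o(1),\qquad\theta=S_{ij}S_{jk}S_{ki}.
\]
Now replace the off-diagonal entries of $A^S$ by their absolute values. The new matrix is a competitor for $A^{S^+}$. By reflection, the terms of \eqref{eq:cluster} with $|I|\le2$ are unchanged, while each $K_\theta$ becomes $K_+$. If $S$ is not coherent, Lemma \ref{lem:corner} gives $\nu_{S^+}<\nu_S$. If $S$ is coherent, $\nu_{S^+}=\nu_S$ by symmetry.
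\end{proof}

To prove Lemma \ref{lem:corner}, we integrate exactly along the main diagonal. What remains is an integral of square roots, which we bound by elementary functions.

\begin{proof}[Proof of Lemma \ref{lem:corner}]
Write $a:=a_*$ and $H:=e^{2a}$. In this proof, $o(1)$ refers to $R\to\infty$.

\emph{Step 1 (change of domain).} Let $M_\theta$ be the $3\times3$ matrix with diagonal entries $R$ and off-diagonal entries $-\theta a$. Consider the configuration $M_\theta(2\Z+1)^3$ with the cost $\tilde c(s):=\sum_ie^{|s_i|-R}$. On the fundamental domain $M_\theta[-1,1]^3$, its misfit is $\phi_\theta+O(e^{-R})$. The misfit is negligible at distance more than $\log^2R$ from the axes. Closer to the axes, this domain differs from $[-R,R]^3$ by a volume $o(1)$. So the misfit per site is $K_\theta(R)+o(1)$.

Put $Z:=R+\theta a$. Another fundamental domain is the hexagonal prism
\[
 P:=\big\{|s_1+s_2+s_3|\le3(R-2\theta a),\ \ |2s_i-s_j-s_k|\le2Z\text{ for distinct }i,j,k\big\},
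\]
of volume $8R^3-24a^2R-16\theta a^3$. On $P$, the minimal cost is $m_\theta+O(e^{-R/3})$. Hence
\[
 K_\theta(R)=\int_Pm_\theta-|P|+\int_{\R^3}(1-\tilde c)_++o(1),
\]
and the last integral does not depend on $\theta$. Define
\[
 \ell_\theta(x,y):=\frac12\int_\R m_\theta(\tau+x,\tau,\tau-y)\dd\tau,\qquad z:=x+\frac y2 .
\]
Both $P$ and $m_\theta$ are invariant under permutations and under $s\mapsto-s$, and $m_\theta$ decays exponentially beyond the bases of $P$. Therefore
\begin{equation}\label{eq:Kdiff}
 \frac{K_+(R)-K_-(R)}{24}=\mathcal I_+-\mathcal I_-+\frac43a^3+o(1),\qquad
 \mathcal I_\theta:=\int_0^{Z}\!\!\int_0^{2z/3}\ell_\theta\dd y\dd z .
\end{equation}

\emph{Step 2 (integration along the diagonal).} Let $x,y\ge0$. Among the $c_\epsilon$ with exactly $j$ plus signs, the smallest has them in the first $j$ places. It equals $P_je^{-\tau}+N_je^\tau$, where, with $X:=e^{-x}$, $Y:=e^{-y}$, and $\rho:=H^\theta$,
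\[
\begin{array}{c|cccc}
 j&0&1&2&3\\\hline
 P_j&0&\rho X&X+1&(X+1+Y^{-1})/\rho\\
 N_j&(X^{-1}+1+Y)/\rho&1+Y&\rho Y&0
\end{array}
\]
Take a chain of indices from $0$ to $3$. Call it \emph{convex} if the increments $\Delta P$ of $P$ and the decrements $\Delta N$ of $N$ are positive and the ratios $\Delta P/\Delta N$ are nondecreasing. Consecutive functions then cross, in order, at $e^{2\tau}=\Delta P/\Delta N$, and half the integral of their minimum is $\sum\sqrt{\Delta P\Delta N}$. So every convex chain bounds $\ell_\theta$ from above. If the full chain is convex, then, with $k:=\rho-1$,
\begin{equation}\label{eq:full}
 \ell_\theta=\sqrt{1-kX(1+Y)}+\sqrt{(1-kX)(1-kY)}+\sqrt{1-kY(1+X)} .
\end{equation}
The full chain is convex if $kX,kY<1$ and
\[
 \rho^2X^2(1-kY)\le(1-kX)(1-kX-kXY),
\]
together with the same inequality for $X$ and $Y$ exchanged. For $\theta=-1$ this always holds, since $\rho^2(2-\rho)\le1$. For $\theta=1$ it holds when $x,y\ge y_0:=\log(2H-1)$, since then $1-kX\ge HX$ and $1-kY\ge HY$.

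We use the functions
\begin{align*}
 \varphi_1(t)&:=\int_0^t\frac{1-\sqrt{1-r}}r\dd r=2\Big(1-\sqrt{1-t}+\log\frac{1+\sqrt{1-t}}2\Big),\\
 \varphi_2(t)&:=\int_0^t\frac{\varphi_1(r)}r\dd r=\frac t2+\frac{t^2}{32}+\frac{t^3}{144}+\frac{5t^4}{2048}+\cdots,
\end{align*}
whose Taylor coefficients are positive and decreasing. Put $f(x):=1-\sqrt{1-kX}$ and $g(x,y):=\sqrt{1-kX(1+Y)}-\sqrt{1-kX}$. Then \eqref{eq:full} equals
\[
 3-2f(x)-2f(y)+f(x)f(y)+g(x,y)+g(y,x).
\]
Given $y_1\ge0$, let $Z':=Z-\frac32y_1$ and $t:=ke^{-y_1}$. The integral of \eqref{eq:full} over the part $y\ge y_1$ of the domain of $\mathcal I_\theta$ is thus
\begin{equation}\label{eq:outer}
 Z'^2-2\varphi_1(t)Z'+\varphi_2(t)+\tfrac12\varphi_1(t)^2+\iint_{x,y\ge y_1}g+o(1).
\end{equation}

\emph{Step 3 ($\theta=-1$).} Take $y_1=0$ and $\kappa:=1-H^{-1}=-k$. By Jensen's inequality,
\[
 \iint g=\int_0^1\!\!\int_0^1\frac{\kappa\dd X\dd Y}{\sqrt{1+\kappa X(1+Y)}+\sqrt{1+\kappa X}}\ge\frac\kappa{2\sqrt{1+5\kappa/8}} .
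\]
With $\lambda:=-2a-2\varphi_1(-\kappa)$, we get $\mathcal I_-\ge Z^2+(\lambda+2a)Z+T_-+o(1)$, where
\[
 T_-:=\varphi_2(-\kappa)+\tfrac12\varphi_1(-\kappa)^2+\frac\kappa{2\sqrt{1+5\kappa/8}} .
\]

\emph{Step 4 ($\theta=1$).} Put $z_0:=\frac32y_0$, $t_0:=(H-1)e^{-y_0}$, and
\[
 t_1:=2(H-1)e^{-z_0},\qquad t_2:=\tfrac12(H^2-1)e^{-z_0}.
\]
We split the domain into three regions.

On $\{z\le z_0\}$, the chain $(0,3)$ and the AM--GM inequality give
\[
 \ell_+\le H^{-1}\big(\cosh\tfrac{2z}3+2\cosh\tfrac z3\cosh\tfrac y2\big).
\]
The integral of the right-hand side is $T_1:=\frac3{2H}(y_0\sinh y_0+\cosh y_0-1)$.

On $\{z\ge z_0,\ y\le y_0\}$, write $B:=\cosh(y/2)$ and $r:=e^{z_0-z}\le1$. The chain $(0,1,3)$ gives
\[
 \ell_+\le\sqrt{1-t_1Br}+2H^{-1/2}B\sqrt{1-t_2r/B}.
\]
This chain is convex when both radicands are positive and their product is at least $H^3e^{-2z}$. This holds because $t_1\cosh(y_0/2)<\frac12$, $t_2<\frac12$, and $H^3e^{-2z_0}=\varrho_*^{-6}<\frac14$. We integrate in $z$, and then apply Jensen's inequality to the convex functions $\varphi_1(t_1B)$ and $B\varphi_1(t_2/B)$ of $B$. With $\bar B:=2\sinh(y_0/2)/y_0$, the integral is at most
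\[
 y_0\big(1+2H^{-1/2}\bar B\big)(Z-z_0)-y_0\big(\varphi_1(t_1\bar B)+2H^{-1/2}\bar B\,\varphi_1(t_2/\bar B)\big)+o(1).
\]
Let $T_2$ be the constant term of this affine function of $Z$.

On $\{y\ge y_0\}$, we use \eqref{eq:outer} and $g\le-kXY/2$. The integral is at most
\[
 (Z-z_0)^2-2\varphi_1(t_0)(Z-z_0)+\varphi_2(t_0)+\tfrac12\varphi_1(t_0)^2-\tfrac12t_0e^{-y_0}+o(1).
\]
Let $T_3$ be the constant term of this polynomial in $Z$.

We have the identities
\[
 y_0=2a+2\log\varrho_*,\quad H^{-1/2}\sinh\tfrac{y_0}2=\varrho_*-\varrho_*^{-1},\quad1-t_0=\varrho_*^{-2},\quad1+\kappa=\varrho_*^2 .
\]
They show that the coefficients of $Z$ add up to exactly $\lambda-2a$. Hence
\[
 \mathcal I_+\le Z^2+(\lambda-2a)Z+T_1+T_2+T_3+o(1).
\]

\emph{Step 5 (conclusion).} Recall that $Z=R+\theta a$. The terms containing $R$ cancel in \eqref{eq:Kdiff}, and
\[
 \limsup_{R\to\infty}\frac{K_+(R)-K_-(R)}{24}\le T_1+T_2+T_3-T_-+2a\lambda+\tfrac43a^3 .
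\]
The quantities involved have the following rounded values:
\[
\begin{array}{lll}
 a=0.84172,&H=5.3841,&y_0=2.27913,\\
 t_0=0.44881,&t_1=0.28720,&t_2=0.45838,\\
 \kappa=0.81427,&\bar B=1.23093,&\lambda=-0.93553,\\
 \varphi_1(t_0)=0.23942,&\varphi_1(t_1\bar B)=0.18569,&\varphi_1(t_2/\bar B)=0.19618,\\
 \varphi_2(t_0)=0.2315,&\varphi_1(-\kappa)=-0.37396,&\varphi_2(-\kappa)=-0.3894 .
\end{array}
\]
They give
\[
 T_1<4.166,\quad T_2<-16.955,\quad T_3<13.563,\quad T_->0.011,\quad2a\lambda+\tfrac43a^3<-0.779 .
\]
The right-hand side above is therefore smaller than $-0.016$.
\end{proof}

\section{Main theorem (Theorem \ref{thm:main})}\label{sec:main}

We now add up the local energies. The linear terms in their Taylor expansions cancel, except near defects. There, they are too small to offset the cost of the defects.

\begin{proposition}\label{prop:global}
Let $p$ be large. The sites of every periodic configuration $X$ can be divided into \emph{regular} sites and \emph{defects} so that the following holds. Each regular site $x$ is uncrowded and $\eta$-good, say with patch $\bar u^{S(x)}+v_x$, and
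\begin{equation}\label{eq:global}
 n\big(p^2E(X)-\nu\big)\ge c_0\,\#\{\text{defects}\}+\sum_{x\text{ regular}}\big(\nu_{S(x)}-\nu+c_0N(v_x)^2\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1 (defects).} By Proposition \ref{prop:compact}(ii), there are $R,\eps>0$, depending only on $d$, with the following property for large $p$. Every site that is not $\eta$-good is within distance $R$ of a crowded site or of a site with $F_x\ge\eps$.

Let $\mathcal C$ be the set of crowded sites, $\mathcal N$ the set of sites within distance $4$ of $\mathcal C$, and $\mathcal H$ the set of the other sites with $F_x\ge\eps$. The defects are the sites that are in $\mathcal N\cup\mathcal H$ or are not $\eta$-good. Since uncrowded sites are separated,
\[
 \#\{\text{defects}\}\le C(\#\mathcal C+\#\mathcal H),\qquad\sum_{x\in\mathcal N}\int\chi_x\dd\mathfrak r_X\le C\,\#\mathcal C .
\]
Suppose that $j\ge1$ crowded sites are within distance $\frac14$ of a point $y$. Then at least $\max(j,2)$ sites are within distance $\frac12$ of $y$, so $\phi_X(y)\ge j/4$. Moreover, $\sum_{x\in\mathcal N}\chi_x(y)=1$. It follows that $\sum_{x\in\mathcal N}F_x\ge(c_0p^2-C)\#\mathcal C$. Outside $\mathcal N$, Proposition \ref{prop:compact}(i) gives $F_x\ge-o(1)$. Hence, for large $p$,
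\begin{equation}\label{eq:defects}
 \sum_{x\text{ defect}}F_x\ge c_0\,\#\{\text{defects}\}.
\end{equation}

\emph{Step 2 (regular sites).} By \eqref{eq:convex}, a regular site of type $S$ satisfies
\begin{equation}\label{eq:taylor}
 F_x\ge\nu_S-\nu+DF(\bar u^S)v_x+c_0N(v_x)^2 .
\end{equation}
Represent the linear form through the scalar product associated with $N$:
\[
 DF(\bar u^S)v=\sum_b\lambda_b^S\cdot\nabla_bv,\qquad\lambda_b^S\in\R^d .
\]
By Lemma \ref{lem:minimizers} and the Cauchy--Schwarz inequality, every partial sum on the right has modulus at most $o(1)N(v)$. Since the form vanishes on linear displacements,
\begin{equation}\label{eq:null}
 \sum_{b\text{ in direction }j}\lambda_b^S=0,\qquad j=1,\dots,d .
\end{equation}

If one regular site lies in the patch of another, the two have the same type, because their patches share the $2^d$ vertices of a unit cube of $\Lambda$. Consider two sites that form a bond in the direction $j$ in the patch of a regular site, and suppose that no defect is within distance $10$ of them. This pair then appears exactly once in each position $b$ of direction $j$, in patches of a single type, and always with the same value of $\nabla_bv_x$. By \eqref{eq:null}, its contributions to the linear terms cancel.

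What remains are partial sums at regular sites within bounded distance of a defect. There are at most $C\,\#\{\text{defects}\}$ such sites, and each partial sum is at least
\[
 -o(1)N(v_x)\ge-\tfrac12c_0N(v_x)^2-o(1).
\]
Summing \eqref{eq:taylor} and using \eqref{eq:defects} and \eqref{eq:sumF} proves \eqref{eq:global}.
\end{proof}

We let $p_0(d)$ be so large that all the preceding statements hold for $p\ge p_0(d)$.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:empirical}]
\emph{Step 1 (periodic configurations).} Let $L_*:=L(A^{S^+})$. By uniqueness, $A^{S^+}$ is invariant under permutations of the coordinates. So $L_*$ is a dilation of some $L_\beta$, and $p\beta\to a_*$ by Lemma \ref{lem:minimizers}.

By Propositions \ref{prop:signs} and \ref{prop:global}, $E(X)\ge E(L_*)$ for every periodic $X$. In the case of equality there are no defects, all types are coherent, and every $v_x$ vanishes. Neighboring sites have the same type, so $X$ is a translate of a reflection of $L_*$. By \eqref{eq:scaling}, this proves $Q(X)\ge Q(L_\beta)$, with the stated equality cases.

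Extending $n$ points $\Z^d$-periodically does not increase their error on $[0,1]^d$. Hence $Q(L_\beta)\le n^{p/d}e_{p,n}^p(U_d)$ for all $n$.

\emph{Step 2 (equal weights).} As in the planar construction of \cite{Quattrocchi}, we use lattice cells in the bulk and cut a boundary layer into pieces of the right volume. The Voronoi cells of $L_*$ tile space, have a common volume $V$, and lie within distance $\frac32$ of their sites.

For large $n$, divide a cube of volume $nV$ into equal boxes of side between $20$ and $21$. Keep the cells that meet a box not touching the boundary. The rest of the cube has volume a multiple of $V$, and its part in each boundary box has volume at least $V$.

Since $d\ge2$, the adjacency graph of the boundary boxes is connected. Choose a spanning tree and proceed from the leaves to the root. Each box other than the root passes to its parent a portion of its own part, of volume less than $V$, so that the total volume it holds becomes a multiple of $V$. The root then holds a multiple of $V$ as well. Cut what each box holds into sets of volume $V$, and choose a point in each set.

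There are $O(n^{1-1/d})$ such sets, each of bounded diameter. After rescaling,
\[
 n^{p/d}\tilde e_{p,n}^p(U_d)\le Q(L_\beta)+C_{p,d}\,n^{-1/d}.
\]
Together with Step 1, this gives $q_{p,d}^p=\tilde q_{p,d}^p=Q(L_\beta)$ and Corollary \ref{cor:empirical}.

\emph{Step 3 (the expansion).} We have
\begin{align*}
 E(L_*)&=\frac{2^dd(d-1)}{p^2}\Big(1-\frac{\pi^2}{12}-\gamma+o(1)\Big),\\
 |B_p|&=\frac{2^d\,\Gamma(1+1/p)^d}{\Gamma(1+d/p)}=2^d\Big(1-\frac{\pi^2d(d-1)}{12p^2}+o(p^{-2})\Big).
\end{align*}
Since $L_*$ minimizes $E$ among its dilations, \eqref{eq:scaling} yields
\[
 Q(L_\beta)=\frac d{2^p(p+d)}\Big(1+\frac{(d-1)(1-\gamma)+o(1)}p\Big),
\]
which is \eqref{eq:asymptotics}.
\end{proof}

\section{Proof of Theorem \ref{thm:cells}}\label{sec:cells}

We insert the quantizer into the optimal lattice and apply \eqref{eq:global}. Here $p$ is fixed and $n\to\infty$.

\begin{proof}
Dilate $\Omega$ and $X_n$ to $\Omega'$ and $X'$ so that $|\Omega'|=nV$. Since $|\partial\Omega|=0$, the set $\Omega'$ contains $n-o(n)$ cells of $L_*$. Remove the sites of these cells from $L_*$, and add the points of $X'$. Repeat this modification periodically, along a sublattice of $L_*$ so sparse that its copies are far apart.

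The number of sites per period changes by $o(n)$. Outside the copies of $\Omega'$, the minimal cost does not increase. By \eqref{eq:asyopt}, its integral over $\Omega'$ increases by at most $o(n)$. The left-hand side of \eqref{eq:global} is zero for $L_*$, so it is $o(n)$ for the new configuration. Hence, for every $\delta>0$, all but $o(n)$ of its sites are regular, have coherent type, and satisfy $N(v_x)\le\delta$.

A regular point of $X'$ lies in $\Omega'$, since otherwise a retained lattice site would be within distance $\frac32$ of it. Regular sites are separated, so only $o(n)$ of them are within distance $10$ of $\partial\Omega'$. For each of the remaining regular points of $X'$, the patch consists of points of $X'$ and determines the Voronoi cell.

Finally, the cell depends continuously on the patch in the Hausdorff distance. Indeed, if $y$ lies in the cell of the site $0$ and $0\le t<1$, then strict convexity of the $\ell_p$ norm makes $ty$ strictly closer to $0$ than to any other site. We conclude by taking $\delta$ small in terms of $\eps$.
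\end{proof}

\end{document}
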